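\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbf{B}}
\newcommand{\Cyl}{\mathbf{C}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\lip}{lip}

\newtheorem{mthm}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\theoremstyle{plain}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{seclem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Hypersurfaces in a slab that are graphical over one ball
become graphical under mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study mean curvature flows of hypersurfaces in a ball of $\R^{n+1}$ that start in a slab of height $\gamma$.
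If the initial hypersurface is an $L$-Lipschitz graph over a single ball of radius $C\sqrt L\gamma$,
then after time $C\gamma$ the flow is a graph over a ball of fixed size.
No area bound is assumed, and the order of the waiting time is optimal.
This strengthens a theorem of Lahiri.
We also take up his questions about the role of $L$.
A flow that starts as a local $L$-Lipschitz graph stays graphical for time $c/(L\log L)$,
and for $n\geq2$ it can lose this property by time $C/L$.
For $n\geq3$ a local graph of arbitrarily small height can turn into three persistent sheets.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Overview}

\paragraph{Setting}
Let $U\subset\R^{n+k}$ be open and let $I$ be an interval.
A mean curvature flow $(M_t)_{t\in I}$ in $U$ is a family of embedded $n$-dimensional submanifolds of $U$,
without boundary, whose normal velocity is the mean curvature vector $\mathbf H$.
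The track $\{(t,p):p\in M_t\}$ is required to be closed in $I\times U$
and smooth, also at endpoints of $I$.
Nothing is prescribed at $\partial U$.
We write $p=(x,z)\in\R^n\times\R^k$ and $\Cyl(p,r,h):=\Ball^n(x,r)\times\Ball^k(z,h)$.
We say that $M_t$ is graphical in $D\times D'\subset\R^n\times\R^k$
if its intersection with this set is the graph of a smooth function on $D$.

The following two problems come from Lahiri's article \cite{Lah15}. We state them for $k=1$.

\paragraph{Problem 1}
Consider all flows $(M_t)_{t\in[0,\tau)}$ in $\Cyl(0,2,2)$ with $M_0=\graph(f_0)$,
where $f_0:\Ball^n(0,2)\to[-\frac12,\frac12]$ and $\lip(f_0)\leq L$.
Let $\kappa(L)$ be the largest number such that each of them is graphical in $\Cyl(0,1,1)$
for $t<\min\{\kappa(L),\tau\}$. How does $\kappa(L)$ behave for large $L$?

\paragraph{Problem 2}
Consider a flow in $\Ball^{n+1}(0,3)$ that starts in a thin slab $\{|z|\leq\gamma\}$.
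How much of $M_0$ has to be a graph in order that $M_t$ becomes graphical in $\Cyl(0,1,1)$,
and how long does this take?

\paragraph{History and known results}
For flows that are known to be graphical during a time interval,
interior estimates were proved by Ecker and Huisken \cite{EH89,EH91}
and by Colding and Minicozzi \cite{CM04}.
For small $L$, Ilmanen, Neves and Schulze \cite[1.5]{INS19} derived $\kappa(L)>0$
from White's regularity theorem \cite{Whi05}; see also Chen and Yin \cite{CY07}.

Lahiri \cite[Theorem 1]{Lah15} proved $\kappa(L)>0$ for every $L$.
His solution of Problem 2, \cite[Theorem 2]{Lah15}, has three hypotheses besides the slab condition:
$M_0$ is an $L$-Lipschitz graph over $\Ball^n(0,2)\setminus E$,
the set $E$ lies in the strip $\{|x_n|<\gamma\}$,
and the part of $M_0$ over $E$ has area at most $\gamma$.
The flow is then graphical from time $\eps$ up to a dimensional time,
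provided $\gamma\leq\gamma_2(L,\eps,n)$.
His proof yields $\gamma_2=(\eps/\Lambda_0)^n$ with an unspecified $\Lambda_0=\Lambda_0(L,n)$.
For both theorems he asks whether the dependence on $L$ is needed.

Brakke's regularity theory for flows in a slab \cite[ch.~6]{Bra78},
and its later versions by Kasai and Tonegawa \cite{KT14} and Lahiri \cite{Lah16},
assume an area bound on a region containing the one where regularity is obtained.
Brakke's expanding holes lemma \cite[6.5]{Bra78} is the origin of the idea, used below,
that a hole in the superfluous sheets has to grow.
Planar curves that become graphical after a waiting time were studied by Lauer \cite{Lau13}
and by Sobnack and Topping \cite{ST24,ST26}, with methods particular to curves.

\paragraph{Results of the present article}
In the three theorems below $k=1$. On Problem 1 we determine the power of $L$.

\begin{mthm}\label{main1}
There exist $c,C>0$ depending only on $n$ such that
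\[
\kappa(L)\geq\frac{c}{L\log L}\quad\text{for } L\geq2,
\qquad
\kappa(L)\leq\frac CL\quad\text{for } n\geq2,\ L\geq C.
\]
\end{mthm}

Our main result concerns Problem 2. One small graphical ball is enough.

\begin{mthm}\label{main2}
There exist $c,C>0$ depending only on $n$ such that the following holds:
Let $L\geq2$, $\gamma>0$, and let $(M_t)_{t\in[0,\tau)}$ be a mean curvature flow in $\Ball^{n+1}(0,3)$
with $M_0\subset\{|z|\leq\gamma\}$.
Suppose there is a ball $\Ball^n(a,r)\subset\Ball^n(0,2)$ with
\[
r\geq C\sqrt L\,\gamma
\]
such that $M_0\cap(\Ball^n(a,r)\times\R)$ is the graph of an $L$-Lipschitz function on $\Ball^n(a,r)$.
Then for $0<t<\min\{c,\tau\}$ the hypersurface $M_t$ is graphical in $D_t\times(-1,1)$, where
\[
D_t:=\{x\in\Ball^n(0,2):\ C\gamma(\gamma+|x-a|)<t\},
\]
and the graph function $g$ satisfies
\begin{equation}\label{estimate}
|g|+\sqrt t\,|Dg|+t\,|D^2g|\leq C(\gamma+e^{-c/t}).
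\end{equation}
In particular $M_t$ is graphical in $\Cyl(0,2,1)$ for $5C\gamma\leq t<\min\{c,\tau\}$.
\end{mthm}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{main2} contains \cite[Theorem 2]{Lah15} with
$\gamma_2=c\min\{\eps,(1+L)^{-1/2}\}$.
The area hypothesis is dropped, and $E$ may be the complement of one small ball.
\item The waiting time cannot be $o(\gamma)$.
For $V=\pi/\gamma$ take the union of the plane $\{z=-\gamma\}$ and the grim reaper
$\{x_1=Vt-V^{-1}\log\cos(Vz),\ |z|<\gamma/2\}$.
It is a flat graph over $\{x_1<0\}$, but it is not graphical in $\Cyl(0,1,1)$ before time $\gamma/\pi$.
\item For small Lipschitz constant and $r\geq C\gamma$ the result holds in every co-dimension,
see Theorem \ref{spreadthm}.
\end{enumerate}
\end{remark}

One would like to remove $L$ from Theorem \ref{main2} as well.
For $n\geq3$ this is impossible, even if $E=\emptyset$.

\begin{mthm}\label{main3}
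Let $n\geq3$ and $\gamma\in(0,1)$.
There exists a mean curvature flow $(M_t)_{t\in[0,\infty)}$ in $\R^{n+1}$ with the following properties.
In $\Ball^{n+1}(0,3)$ the hypersurface $M_0$ coincides with the graph of a smooth function
$f_0:\overline{\Ball^n(0,3)}\to(-\gamma,\gamma)$.
For all $t\in[\gamma,1]$ and $x\in\Ball^n(0,2)$ the segment $\{x\}\times(-1,1)$ meets $M_t$ at least three times.
\end{mthm}

\begin{remark}
For $n=1$ no dependence on $L$ is needed in either problem, see Remark \ref{curves}.
So Lahiri's question is answered in all dimensions for Problem 1, and for $n\neq2$ for Problem 2.
Three points remain open: the case $n=2$ of Theorem \ref{main3},
the factor $\log L$ in Theorem \ref{main1},
and whether $\sqrt L$ in Theorem \ref{main2} can be replaced by a function of slower growth.
\end{remark}

\paragraph{Outline of the proofs of Theorems \ref{main1} and \ref{main2}}
In a thin slab we find a test function whose support expands.
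It bounds the area over a large ball by the earlier area over a small ball.
With White's theorem it follows that a flat graph over a ball of radius $\rho$
extends to the ball of radius $3\rho$ in a time of order $\rho^2$.
For Theorem \ref{main1} we show that $M_t$ stays within distance $Ce^{-c/(Lt)}$ of an entire graphical flow,
and apply this extension step over the tangent planes of that flow.
For Theorem \ref{main2} we use Theorem \ref{main1} until the graph over the given ball has flattened.
Then we repeat the extension step with $\rho$ of order $\gamma$,
so the graphical region spreads with speed of order $1/\gamma$.

\paragraph{Outline of the counterexamples}
The edge of a vertical wall of thickness $w$ recedes with speed about $\pi/w$.
Suppose $w$ grows fast along the wall.
Then an edge that enters from the thin end can overtake the edge descending from the top,
and an overhang forms. This gives $\kappa(L)\leq C/L$.
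In a periodic stack of walls, one kind of edge removes the walls and another kind fills the gaps.
We send the two kinds at different heights through a chain of ever coarser stacks.
They leave a filled layer above an empty one.
This is carried out for the level set flow in $\R^3$, and one more dimension makes the flow smooth.

\paragraph{Organisation of the paper}
Section \ref{anycodim} contains the extension step and solves Problem 2 for small gradient.
The lower bound in Theorem \ref{main1} is proved in section \ref{stay}
and Theorem \ref{main2} in section \ref{become}.
Sections \ref{lose} and \ref{three} contain the counterexamples.
The barriers they need are constructed in the appendix.

\subsection{Notation and definitions}
Balls are open, and $\Ball(p,r):=\Ball^{n+k}(p,r)$.
Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$ and $k$,
which may differ from one occurrence to the next.
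We write $s_+=\max\{s,0\}$, $\mu_t$ for the area measure of $M_t$,
$\mathbf A$ for its second fundamental form and $\nabla$ for the tangential gradient.
For a function $\phi(t,p)$ set
\[
\Box\phi:=\partial_t\phi-\operatorname{div}_{M_t}D\phi .
\]
This is the heat operator of the flow applied to the restriction of $\phi$.
It annihilates linear functions and $|p|^2+2nt$, and
$\Box F(\phi)=F'\Box\phi-F''|\nabla\phi|^2$.

\emph{Sphere comparison} is the fact that a flow in $\Ball(p,R)$ which is initially empty
avoids $\Ball(p,\sqrt{R^2-2nt})$.
We also use \emph{parity}.
Let $D\subset\R^n$ be a ball and suppose the flow never meets $D\times\partial\Ball^k(0,h)$.
Then the projection of $M_t\cap(D\times\Ball^k(0,h))$ to $D$ is proper,
and its degree modulo $2$ is independent of $t$.

\section{Arbitrary co-dimension}\label{anycodim}
\subsection{Local regularity}

If $\phi$ is $\mathcal C^2$ and has compact support on the track of the flow, then by \cite[3.5]{Bra78}
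\begin{equation}\label{brakke}
\frac d{dt}\int\phi\,d\mu_t=\int\left(\Box\phi-|\mathbf H|^2\phi\right)d\mu_t .
\end{equation}
In particular
\begin{equation}\label{spherical}
t\mapsto\int(1-|p|^2-2nt)_+^3\,d\mu_t\quad\text{is non-increasing.}
\end{equation}
For $s<t$ set
\[
\Theta(t,p;s):=\int\frac{e^{-|q-p|^2/(4(t-s))}}{(4\pi(t-s))^{n/2}}
\left(1-|q-p|^2+2n(t-s)\right)_+^3d\mu_s(q).
\]
This is non-increasing in $s$, by Ecker's localisation \cite[ch.~4]{Eck04} of Huisken's formula \cite{Hui90}.

\begin{thm}[{\cite{Whi05}, in the form of \cite[5.6]{Eck04}}]\label{white}
There exist $d_0\in(0,1)$ and $C$ such that the following holds:
Let $0<r\leq(4n)^{-1}$ and let $(M_t)_{t\in[t_0-2r^2,t_0]}$ be a mean curvature flow in $\Ball(p_0,2)$
with $p_0\in M_{t_0}$.
Suppose $\Theta(t,p;s)\leq1+d_0$ for all $p\in\Ball(p_0,r)$, $t\in[t_0-r^2,t_0]$ and $s\in[t-r^2,t)$.
Then $|\mathbf A(M_{t_0},p_0)|\leq C/r$.
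\end{thm}

The next lemma is a variant of the local height bounds in \cite{Lah15} and \cite[4.1]{Lah16}.

\begin{lem}\label{height}
Let $(M_t)_{t\in[0,\tau)}$ be a mean curvature flow in $\Ball(p_0,R)$ and let $v$ be a unit vector.
If $v\cdot p\leq h$ on $M_0$, then for $0<t\leq R^2/(8n)$, $t<\tau$, we have
\[
v\cdot p\leq h+2R\exp\left(-\frac{R^2}{256t}\right)\quad\text{on }M_t\cap\Ball(p_0,R/2).
\]
\end{lem}
\begin{proof}
Normalise $p_0=0$ and $R=1$.
If $h<-1$, sphere comparison shows that $M_t\cap\Ball(0,\frac12)$ is empty.
Otherwise set $E:=\exp(\lambda(|p|^2+2nt-\frac34)+4\lambda^2t)$ for $\lambda>0$.
Then $\Box E\geq0$, and $v\cdot p-h\leq2E$ holds for $t=0$ and for $|p|^2=\frac34$.
By the maximum principle it holds for $|p|^2\leq\frac34$.
At the points in question $E\leq\exp(-\lambda/4+4\lambda^2t)$.
For the given time $t$ choose $\lambda=(32t)^{-1}$.
\end{proof}

\subsection{Become graphical for small gradient}

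The aim of this section is the following result.
The constants $\delta$ and $\eta_0$ are those of Proposition \ref{extend} below.

\begin{thm}\label{spreadthm}
There exist $c,C>0$ such that the following holds:
Let $\gamma>0$ and let $(M_t)_{t\in[0,\tau)}$ be a mean curvature flow in $\Ball(0,3)$
with $M_0\subset\{|z|\leq\gamma\}$.
Set $\rho_0:=4\gamma/\eta_0$. Let $a,x\in\Ball^n(0,2)$ and $t_1\in[0,\rho_0]$.
Suppose $M_{t_1}$ is graphical in $\Cyl((a,0),\rho_0,1)$ with gradient at most $\delta$. If
\[
2t_1+C\gamma(\gamma+|x-a|)\leq t<\min\{c,\tau\},
\]
then $M_t$ is graphical in $\Cyl((x,0),\sqrt t,1)$ and \eqref{estimate} holds there.
\end{thm}

It is obtained by iterating the following extension step.

\begin{prop}\label{extend}
There exist $\theta,\delta,\eta_0\in(0,1)$ and $C_0$ such that the following holds:
Let $\rho>0$, $\eta\in(0,\eta_0]$, and let $(M_t)_{t\in[0,\theta\rho^2]}$ be a mean curvature flow
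in $\Cyl(0,8\rho,\rho)$ with $M_t\subset\{|z|\leq\eta\rho\}$ for all $t$.
Suppose $M_0$ is graphical in $\Cyl(0,\rho,\rho)$ with gradient at most $\delta$.
Then $M_{\theta\rho^2}$ is graphical in $\Cyl(0,3\rho,\rho)$, and the graph function satisfies
\[
|Dg|+\rho|D^2g|\leq C_0\eta\leq\delta .
\]
\end{prop}

The area of $M_0$ outside $\Cyl(0,\rho,\rho)$ is arbitrary here.
The next lemma shows that it has no effect on the area at later times.

\begin{lem}\label{area}
For every $\theta\in(0,1)$ there exist $\eta_1\in(0,1)$ and $C_1$ such that the following holds:
Let $(M_t)_{t\in[0,\theta]}$ be a mean curvature flow in $\Cyl(0,8,1)$
with $M_t\subset\{|z|\leq\eta_1\}$ for all $t$. Then
\[
\sup_{t\in[\theta/4,\theta]}\mu_t(\{|x|<6\})
+\int_{\theta/4}^{\theta}\int_{\{|x|<6\}}|\mathbf H|^2d\mu_t\,dt
\leq C_1\,\mu_0(\{|x|<1\}).
\]
\end{lem}
\begin{proof}
Choose a smooth non-decreasing function $\beta$ with $\beta(0)=\frac12$ and $\beta=37$ on $[\theta/4,\theta]$.
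Set $K:=\sup\beta'+2n$, $\eta_1:=(16K)^{-1}$ and
\[
\psi(t,x,z):=\beta(t)-|x|^2+2K|z|^2 .
\]
Then $\Box\psi\leq K-4K|\nabla z|^2$. We claim that
\begin{equation}\label{psi}
\Box\psi\leq4K(\psi+|\nabla\psi|)\quad\text{on }M_t\cap\{\psi>0\}.
\end{equation}
This is clear where $|\nabla z|^2\geq\frac14$ or $\psi\geq\frac14$.
At all other points $|x|\geq\frac12$.
The normal parts of the horizontal basis vectors satisfy
\begin{equation}\label{tilt}
\sum_{i=1}^n|\mathbf e_i^\perp|^2=|\nabla z|^2 .
\end{equation}
So at these points the tangential part of $(x,0)$ has length at least $\frac{\sqrt3}2|x|$.
Hence $|\nabla\psi|\geq\frac{\sqrt3}2-4K\eta_1\geq\frac12$, and \eqref{psi} follows.

Where $\psi>0$ we obtain
\[
\Box\psi^3\leq12K\psi^3+12K\psi^2|\nabla\psi|-6\psi|\nabla\psi|^2\leq(12K+6K^2)\psi^3 .
\]
On the flow, $\psi_+^3$ is supported in $\{|x|^2\leq38\}$.
At time $0$ it is at most $1$ and vanishes for $|x|\geq1$.
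For $t\geq\theta/4$ it is at least $1$ on $\{|x|<6\}$.
Now apply \eqref{brakke} and Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extend}]
Normalise $\rho=1$. By the slab condition we can regard $(M_t)$ as a flow in $\Ball^n(0,8)\times\R^k$.
Fix $\theta\leq(4n)^{-1}$ and $\delta$ so small that
\begin{equation}\label{choice}
(1+2n\theta)^3(1+\delta^2)^{\frac n2}\int_{\R^n}(1-|x|^2)_+^3
\leq\left(1+\frac{d_0}2\right)\int_{\R^n}(1-|x|^2-2n\theta)_+^3 .
\end{equation}
We claim that for $\eta_0$ small enough
\begin{equation}\label{density}
\Theta(t,p;s)\leq1+d_0\quad\text{for } p\in\Cyl(0,\tfrac92,1),\
t\in[\tfrac\theta2,\theta],\ s\in[\tfrac\theta3,t).
\end{equation}
Otherwise there are flows $(M^j_t)$ that satisfy the hypotheses with $\eta=\eta^j\to0$ and violate \eqref{density}.
Lemma \ref{area} provides $t_j\in[\theta/4,\theta/3]$ such that the measures $\nu_j:=\mu^j_{t_j}$ satisfy
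\[
\int_{\{|x|<6\}}(1+|\mathbf H|^2)\,d\nu_j\leq C .
\]
Let $\zeta\in\mathcal C_c^\infty(\Ball^n(0,6))$.
The divergence theorem for the field $\zeta(x)^2(0,z)$ gives
$\int\zeta^2|\nabla z|^2d\nu_j\leq C(\zeta)\eta^j$.
The divergence theorem for $\zeta(x)\mathbf e_i$, $i\leq n$, and \eqref{tilt} then give
\[
\int D_i\zeta\,d\nu_j=\int(D\zeta-\zeta\mathbf H)\cdot\mathbf e_i^\perp\,d\nu_j\to0 .
\]
So a subsequence of $\nu_j$ converges in $\{|x|<6\}$ to a constant multiple $m$
of Lebesgue measure on $\Ball^n(0,6)\times\{0\}$.
By \eqref{spherical}, the assumption on $M_0^j$ and \eqref{choice} we have $(1+2n\theta)^3m\leq1+d_0/2$.
For $p$ and $t$ as in \eqref{density}, the integrands of $\Theta(t,p;t_j)$ are uniformly bounded,
equicontinuous, and supported in a fixed compact subset of $\{|x|<6\}$.
Hence $\Theta(t,p;t_j)\leq1+d_0$ for all these $p,t$ once $j$ is large.
By monotonicity \eqref{density} holds, which is a contradiction.

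Theorem \ref{white} now gives $|\mathbf A|\leq C$ for $|x|\leq4$ and $t\in[3\theta/4,\theta]$.
Since $|z|\leq\eta$, the tangent planes over $\Ball^n(0,\frac72)$
are within angle $C\sqrt\eta$ of the horizontal.
Thus for small $\eta_0$ the projection is a covering over this ball,
and $M_t$ consists there of $N$ disjoint graphs.
By \eqref{spherical} and \eqref{choice},
\[
N\int_{\R^n}(1-|x|^2-\eta^2-2n\theta)_+^3\leq\frac32\int_{\R^n}(1-|x|^2-2n\theta)_+^3 ,
\]
so $N\leq1$ for small $\eta_0$. By parity $N=1$.

Each component of the graph function solves $\partial_tg=a^{ij}D_{ij}g$,
where $a^{ij}$ is the inverse of the induced metric.
The curvature bound gives interior bounds for all derivatives of $a^{ij}$.
Since $|g|\leq\eta$, linear interior estimates yield $|Dg|+|D^2g|\leq C_0\eta$ on $\Ball^n(0,3)$ at time $\theta$.
Finally decrease $\eta_0$ so that $C_0\eta_0\leq\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spreadthm}]
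The statement is empty unless $C\gamma^2\leq c$, so $\gamma$ may be taken small.
Lemma \ref{height} with $R=\frac14$ gives a constant $c_1>0$ such that
\begin{equation}\label{slab}
|z|\leq h(s):=\gamma+e^{-c_1/s}\quad\text{on }M_s\cap\Cyl(0,\tfrac52,1)\text{ for }0<s\leq c_1 .
\end{equation}
Fix a constant $\bar\rho\leq\min\{\frac1{16},\frac{c_1}{14}\}$
such that $e^{-c_1/(14\rho)}\leq\eta_0\rho/2$ for $\rho\leq\bar\rho$.
Then $h(s)\leq\eta_0\rho$ whenever $\rho_0/2\leq\rho\leq\bar\rho$ and $s\leq14\rho$.
We can assume $\rho_0\leq\bar\rho$.

Call $(s,y,\rho)$ good if $M_s$ is graphical in $\Cyl((y,0),\rho,1)$ with gradient at most $\delta$.
By Proposition \ref{extend},
\begin{equation}\label{step}
(s,y,\rho)\text{ good}\quad\Longrightarrow\quad(s+\theta\rho^2,y,3\rho)\text{ good},
\end{equation}
provided $|y|\leq2$, $\rho_0/2\leq\rho\leq\bar\rho$ and $s+\theta\rho^2\leq\min\{14\rho,t\}$.

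First we move the centre along the segment from $a$ to $x$.
We use $\lfloor|x-a|/\rho_0\rfloor+1$ steps \eqref{step} with $\rho=\rho_0$,
shifting the centre by at most $\rho_0$ after each of them.
This shows that $(t_2,x,2\rho_0)$ is good for some
\[
t_2\leq t_1+\rho_0(|x-a|+\rho_0)\leq6\rho_0 .
\]
For $C$ large we have $t-t_2\geq\max\{t/2,\theta\rho_0^2\}$.

Next we enlarge the scale. Write $t-t_2=\theta\varrho^2(4^m-1)/3$
with an integer $m\geq1$ and $\varrho\in[\rho_0/2,2\rho_0]$.
Apply \eqref{step} at $x$ with $\rho=2^i\varrho$ for $i=0,\dots,m-1$.
This is allowed: the step with radius $\rho$ ends before $t_2+2\rho^2\leq14\rho$,
and $\theta\rho^2\leq t<c$ gives $\rho\leq\bar\rho$ for $c$ small.
The last step ends at time $t$, and its radius satisfies $\frac43\rho^2\geq t/2$.
Thus $3\rho\geq\sqrt t$, and Proposition \ref{extend} with $\eta=h(t)/\rho$ gives \eqref{estimate}.
\end{proof}

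\section{Hypersurfaces}
\setcounter{thm}{0}

From now on $k=1$. A graph moves by mean curvature if and only if
\begin{equation}\label{gmcf}
\partial_tf=a^{ij}D_{ij}f,\qquad
a^{ij}:=\delta_{ij}-\frac{D_if\,D_jf}{W^2},\qquad W:=\sqrt{1+|Df|^2}.
\end{equation}
By \cite{EH89,EH91}, every Lipschitz function on $\R^n$ has an \emph{entire solution} of \eqref{gmcf}.
It exists for all time, is smooth for $t>0$, and has no larger Lipschitz constant.
These solutions obey the comparison principle.
If all derivatives of the initial function of positive order are bounded,
the solution is smooth up to $t=0$ and the same holds for it on bounded time intervals.
We also quote two interior estimates.

\begin{thm}[{\cite[3.2(ii)]{EH91}}]\label{EH}
If $f$ solves \eqref{gmcf} on $[0,s]\times\Ball^n(0,2\varrho)$,
then at time $s$ its graph satisfies
$|\mathbf A|^2\leq C(s^{-1}+\varrho^{-2})\sup W^4$ over $\Ball^n(0,\varrho)$.
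\end{thm}

\begin{thm}[{\cite[Proposition 2]{CM04}}]\label{CM}
If $f$ solves \eqref{gmcf} on $[0,\varrho^2]\times\Ball^n(0,\varrho)$, then
$\log W(\varrho^2/(4n),0)\leq C(1+\varrho^{-2}\sup|f|^2)$.
\end{thm}

\subsection{Stay graphical for bounded gradient}\label{stay}

This section contains the lower bound of Theorem \ref{main1}, in scale invariant form.

\begin{thm}\label{staythm}
There exists a $c_2\in(0,\frac14)$ such that the following holds:
Let $L\geq2$, $r>0$, and let $(M_t)_{t\in[0,\tau)}$ be a mean curvature flow in $\Cyl(0,2r,2r)$.
Suppose $M_0=\graph(f_0)$ for an $f_0:\Ball^n(0,2r)\to[-\frac r2,\frac r2]$ with $\lip(f_0)\leq L$.
Then for $t\leq c_2r^2/(L\log L)$, $t<\tau$,
the hypersurface $M_t$ is graphical in $\Cyl(0,r,r)$ with gradient at most $2L$.
\end{thm}

The power of $L$ comes from the next lemma.
It says that a perturbation of an entire solution travels a distance of order at most $\sqrt{Lt}$.

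\begin{lem}\label{gauss}
Let $L\geq1$. Let $f,\tilde f$ be the entire solutions of two bounded $L$-Lipschitz functions $f_0,\tilde f_0$
that agree on $\Ball^n(x_0,d)$. Then
\[
|f-\tilde f|(t,x_0)\leq4n\,\sup|f_0-\tilde f_0|\,\exp\left(-\frac{d^2}{80nLt}\right).
\]
\end{lem}
\begin{proof}
Let $x_0=0$. By mollification and comparison it suffices to treat data with bounded derivatives of all orders.
For $s\in[0,1]$ let $f^s$ be the entire solution of $(1-s)f_0+s\tilde f_0$.
Fix $s$, form $a^{ij}$ and $W$ from $f^s$, and set
\[
\langle v,w\rangle:=a^{ij}v_iw_j,\qquad \|v\|^2:=\langle v,v\rangle\leq|v|^2,\qquad b:=D\log W .
\]
Differentiating \eqref{gmcf} shows that the bounded functions $\partial_sf^s$ and $D_if^s$ are annihilated by
\[
\mathcal L:=\partial_t-a^{ij}D_{ij}+2\langle b,D\,\cdot\,\rangle .
\]
Since $W$ is a convex function of $Df^s$, we have $\mathcal LW\leq0$.
Set $\Lambda:=2L\geq W$ and $G:=2\Lambda-W+\log W$. Then
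\[
\Lambda\leq G\leq2\Lambda,\qquad\|DG\|\leq\Lambda\|b\|,\qquad
\mathcal LG=(W^{-1}-1)\mathcal LW+\|b\|^2\geq\|b\|^2 .
\]
For a unit vector $v$ and $\lambda>0$ let $E_v:=\exp(\lambda(v\cdot x-d/\sqrt n)+10\Lambda\lambda^2t)$.
We compute
\begin{align*}
E_v^{-1}\mathcal L(GE_v)
&=\mathcal LG+G\left(10\Lambda\lambda^2-\lambda^2\|v\|^2+2\lambda\langle b,v\rangle\right)
-2\lambda\langle DG,v\rangle\\
&\geq\|b\|^2+9\Lambda^2\lambda^2-6\Lambda\lambda\|b\|\geq0 .
\end{align*}
The function $\Phi:=\Lambda^{-1}G\sum_{v=\pm\mathbf e_i}E_v$ is therefore a positive supersolution.
It tends to infinity as $|x|\to\infty$, and $\Phi(0,x)\geq1$ for $|x|\geq d$.
The maximum principle gives $|\partial_sf^s|\leq\Phi\sup|f_0-\tilde f_0|$.
Moreover $\Phi(t,0)\leq4n\exp(-\lambda d/\sqrt n+10\Lambda\lambda^2t)$.
Minimise in $\lambda$ and integrate in $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{staythm}]
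Normalise $r=1$. Extend $f_0$ to $\R^n$, keeping both of its bounds, and let $f$ be the entire solution.

\emph{Step 1: $M_t$ is close to $\graph f(t,\cdot)$.}
Let $f^\pm$ be the entire solutions of $f_0\pm\min\{2,16(|x|-\frac32)_+\}$.
Write $M_t':=M_t\cap\{|x|\leq\frac74,\ |z|\leq1\}$.
For $t\leq c$, sphere comparison gives $|z|<\frac34$ on $M_t'$, and $\pm f^\pm\geq1$ for $|x|=\frac74$.
So a first contact of $M'_t$ with the graph of $f^\pm\pm\sigma(1+t)$, $\sigma>0$,
would be an interior one, which the maximum principle excludes.
Thus $M'_t$ lies between the graphs of $f^-$ and $f^+$.
Lemma \ref{gauss} with $d=\frac14$ now gives
\begin{equation}\label{close}
|z-f(t,x)|\leq\omega(t):=8ne^{-c_3/(Lt)}\quad\text{on }M'_t\cap\{|x|\leq\tfrac54\}
\end{equation}
for a constant $c_3>0$.

\emph{Step 2: slabs around tangent planes.}
Fix $x_0\in\Ball^n(0,1)$. For $s>0$ let $\ell_s$ be the first order Taylor polynomial of $f(s,\cdot)$ at $x_0$.
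Let $P_s$ be its graph and $p_s:=(x_0,f(s,x_0))$. With a small constant $\eps=\eps(n)$ set
\[
\rho_s:=\eps^2L^{-6}\sqrt s,\qquad\eta:=\eps/L .
\]
Theorem \ref{EH} gives $|D^2f|+|\partial_tf|\leq CL^5t^{-1/2}$. Hence
\begin{equation}\label{taylor}
|f(t,x)-\ell_s(x)|\leq C\eps^2L^{-1}\rho_s\leq\tfrac12\eta\rho_s
\quad\text{for }|x-x_0|\leq9\rho_s,\ t\in[s,s+\rho_s^2].
\end{equation}
Let $Ls\leq c_2/\log L$, with $c_2$ small depending on $\eps$. Then
$e^{-c_3/(4Ls)}\leq L^{-8}$ and $8ne^{-c_3/(4Ls)}\leq\frac12\eps^3\sqrt{Ls}$.
Multiplying these gives $\omega(2s)\leq\frac12\eta\rho_s$.
Thus for $t\in[s,s+\rho_s^2]$ the set $M_t\cap\Ball(p_s,9\rho_s)$
has vertical distance at most $\eta\rho_s$ from $P_s$.

\emph{Step 3: iteration.}
Call $s$ good if $M_s$ is a graph over $P_s$, with gradient at most $\delta$,
in the cylinder over $P_s$ with centre $p_s$ and with radius and height $\rho_s$.

All sufficiently small $s$ are good.
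Indeed, the flow is smooth up to time $0$.
So for small $s$ it is, near $(x_0,f_0(x_0))$, the graph of a function $g_s$
with $|D^2g_s|$ bounded independently of $s$.
Since $|g_s-\ell_s|\leq\eta\rho_s$ on $\Ball^n(x_0,9\rho_s)$,
we get $|Dg_s-D\ell_s|\leq C\eta+o(1)$ on $\Ball^n(x_0,3\rho_s)$ as $s\to0$.

Let $s$ be good and set $s':=s+\theta\rho_s^2=(1+\theta\eps^4L^{-12})s$.
By Step 2 and Proposition \ref{extend},
\begin{equation}\label{tilted}
\begin{gathered}
M_{s'}\cap\Ball(p_s,3\rho_s)\subset\Gamma\subset M_{s'},\text{ where $\Gamma$ is a graph}\\
\text{over the disc of radius $3\rho_s$ in $P_s$ with gradient at most $C_0\eta$.}
\end{gathered}
\end{equation}
By \eqref{taylor} for $s$ and for $s'$ we have $|\ell_{s'}-\ell_s|\leq2\eta\rho_s$ on $\Ball^n(x_0,\rho_s)$.
So $|p_{s'}-p_s|\leq2\eta\rho_s$, and the angle between $P_s$ and $P_{s'}$ is at most $C\eta$.
Also $\rho_{s'}\leq\frac{11}{10}\rho_s$. For $\eps$ small, \eqref{tilted} therefore implies that $s'$ is good.

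The ratio $s'/s$ is constant. Hence every positive $t\leq c_2/(L\log L)$, $t<\tau$,
is of the form $s'$ with $s$ good.
By \eqref{close} the segment $\{x_0\}\times[-1,1]$ can meet $M_t$ only in $\Gamma$.
The unit normal of $P_s$ has vertical component at least $(1+L^2)^{-1/2}\geq4/(5L)$,
while $C_0\eta=C_0\eps/L$.
So for $\eps$ small the segment meets $\Gamma$ at most once,
and there the unit normal of $M_t$ has vertical component at least $1/(2L)$.
By parity an intersection point exists. As $x_0$ was arbitrary, the proof is complete.
\end{proof}

\subsection{Become graphical}\label{become}

To prove Theorem \ref{main2} we have to reach the hypothesis of Theorem \ref{spreadthm}.
We apply Theorem \ref{staythm} twice.
The gradient drops in between, and this removes the logarithm.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $K=K(n)$ be a large constant, to be fixed at the end.
Constants denoted $c$, $C$ in this proof do not depend on $K$.
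Set $R:=K\sqrt L\gamma$.
All times considered until the last paragraph are at most $K^2\gamma^2$.
Taking the large constant in Theorem \ref{main2} big enough in terms of $K$, we can assume
\[
4R\leq r\leq2,\qquad K^2\gamma^2<\min\{\tau,\rho_0,c_1\},\qquad h(K^2\gamma^2)\leq2\gamma,
\]
with $h$ from \eqref{slab}. (If $\tau\leq K^2\gamma^2$, all sets $D_t$ are empty.)

By Theorem \ref{staythm}, $M_t$ is the graph of a function $g(t,\cdot)$ over $\Ball^n(a,R)$ for
\[
t\leq\varrho^2:=c_2K^2\gamma^2/\log L .
\]
Here $|g|\leq2\gamma$ and $\varrho\leq R/2$.
At time $s:=\varrho^2/(4n)$, Theorem \ref{CM} gives $\log W\leq C+CK^{-2}\log L$ on $\Ball^n(a,R/2)$.
For $K$ large this means $|Dg|\leq L_1:=C\sqrt L$.
Since $L_1\log L_1\leq CL$, Theorem \ref{staythm} applied at time $s$ shows that
the flow is graphical over $\Ball^n(a,R/4)$ for $t\in[s,s+2c_4K^2\gamma^2]$,
where $c_4=c_4(n)\in(0,\frac14)$.

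Theorem \ref{CM} with radius $\gamma$ now gives $|Dg|\leq C$ on $\Ball^n(a,R/8)$
for $s+\gamma^2\leq t\leq t_1:=s+c_4K^2\gamma^2$.
By Theorem \ref{EH} we have $|D^2g(t_1,\cdot)|\leq C/(K\gamma)$ on $\Ball^n(a,R/16)$.
Interpolating with $|g|\leq2\gamma$ on balls of radius $\sqrt K\gamma$ yields
\[
|Dg(t_1,\cdot)|\leq CK^{-1/2}\quad\text{on }\Ball^n(a,R/32).
\]

Fix $K$ so large that the right hand side is at most $\delta$ and $R/32\geq\rho_0$.
Then Theorem \ref{spreadthm} applies, and since $t_1\leq K^2\gamma^2$ it gives the assertion.
\end{proof}

\begin{rem}\label{curves}
Let $n=1$. In the setting of Problem 1 the flow avoids $\{|x|\leq\frac74,\ |z|=1\}$ for $t\leq c$.
By Angenent's theorem on zero sets \cite{Ang88}, it then meets each segment $\{x\}\times[-1,1]$, $|x|<1$,
only once and transversally.
Thus $\kappa(L)\geq c$ for all $L$, and the proof above works with $R=K\gamma$.
\end{rem}

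\subsection{Become non-graphical for large gradient}\label{lose}

The next theorem contains the upper bound of Theorem \ref{main1}.
It also shows that a fixed smaller height bound does not improve the power of $L$.

\begin{thm}\label{losethm}
Let $n\geq2$. For every $h\in(0,\frac12]$ there exists a $C_h$ such that the following holds:
For each $L\geq C_h$ there is a mean curvature flow $(M_t)_{t\in[0,\infty)}$ in $\R^{n+1}$
with $M_0\cap\Cyl(0,2,2)=\graph(f_0)$, $\sup|f_0|\leq h$ and $\lip(f_0)\leq L$,
such that $M_t$ meets $\{0\}\times(-1,1)$ at least three times for some $t\leq C_h/L$.
\end{thm}

Here and in the rest of the article, points of $\R^3$ are written $(x,y,z)$ with $z$ vertical,
and $\xi:=(x,z)$. The notion of a phase is defined in the appendix.

\begin{proof}
Taking products with $\R^{n-2}$ reduces the theorem to $n=2$.

\emph{Step 1: choices depending only on $h$.}
Set $K:=12/h$. Let $a:\R\to(0,\infty)$ be smooth and non-decreasing,
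with $a(x)=Ke^{Kx}$ for $|x|\leq4$ and $a'(x)=0$ for $|x|\geq5$.
Set $X(z):=-2-\sqrt{1+z^2}$ and $\zeta(\xi):=e^{K(x+iz)}$, so that $|\zeta'|=a$ for $|x|\leq4$.
For $R\in(0,1)$ consider the compact domain
\[
D_R:=\{\xi:\ |Kz-1|<\pi/2,\ |\zeta(\xi)-e^i|\leq R\}.
\]
For $R_0:=1-e^{-3K}$ the set $D_{R_0}$ lies in $\{x\geq-3\}$ and does not contain $(-3,0)$.
So it lies in $\{x>X(z)\}$. Fix $R\in(R_0,1)$ and $\mu\in(0,1)$ with
\[
D:=D_R\subset\{x>X(z)+\mu\}.
\]
On $D$ we have $|x|<4$ and $|z|<h/4$. Choose $\lambda>1$ and then $\rho\in(0,h/16)$ with
\[
s_*:=\lambda^2\left(1-e^{-K(3+2\rho)}\right)<\lambda^{-2}R,\qquad e^{4K\rho}<\lambda .
\]
Let $\chi$ be smooth, even and non-increasing on $[0,\infty)$,
with $\chi=1$ on $[0,\frac\pi{2\lambda}]$ and $\chi=-1$ on $[\frac\pi2,\infty)$.

\emph{Step 2: the flow.}
For small $\eps>0$ set
\[
f_0(x,y):=\frac h{20}x+\frac h2\chi\left(\frac y{\eps a(x)}\right).
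\]
Then $\lip(f_0)\leq C(h)/\eps$, and $|f_0|\leq h$ for $|x|\leq2$.
Since $\partial_xf_0\geq h/20$, we have $\{z<f_0\}=\{x>F(y,z)\}$
for a function $F$ whose derivatives of positive order are bounded.
Let $\vartheta$ be smooth and constant on $(-\infty,0]$,
with $s_+\leq\vartheta(s)\leq\mu$ for $s\leq\mu$ and $\vartheta(s)=s$ for $s\geq\mu$.
Set $F_0:=X+\vartheta(F-X)$.
Let $M_t$ be the graph, \emph{over the $(y,z)$-plane}, of the entire solution of $F_0$.
Let $\Omega_t$ be the side of $M_t$ on which $x$ is large. Then
\begin{equation}\label{omega}
\{z<f_0,\ x>X(z)+\mu\}\subset\Omega_0\subset\{z<f_0,\ x>X(z)\}.
\end{equation}
In particular $M_0$ coincides with $\graph(f_0)$ in $\{x>-2\}$.

\emph{Step 3: the point $(0,0,1/K)$ lies in $\Omega_{\eps s_*}$.}
By \eqref{omega}, $\Omega_0$ contains $\{\xi\in D,\ |y|<\frac\pi{2\lambda}\eps a(x)\}$.
Apply Lemma \ref{pancake} with the function $\lambda^{-2}a$, with $b=\lambda\pi/2$ and with
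$T=\lambda^{-2}(R-|\zeta-e^i|)$.
Here $T$ is smoothed near its maximum point $(0,1/K)$, keeping $T>s_*$ there.
This gives the claim for small $\eps$.

\emph{Step 4: the origin does not lie in $\overline{\Omega}_{\eps s_*}$.}
Let $x(s)$ solve $x'=(\lambda^2a(x))^{-1}$ with $x(0)=-3-2\rho$. Then $x(s_*)=0$.
We apply Lemma \ref{plug} to the phase $\R^3\setminus\overline\Omega_t$,
with the curve $(x(s),0)$, the function $\lambda^2a(x(s))$ and $b=\frac\pi{2\lambda}$.
The initial cylinder $Z_0(\rho)$ lies in $\{x<X(z)\}$, hence outside $\overline\Omega_0$.

It remains to check the faces of $Z_s(\rho)$, which lie at $|y|=\lambda\frac\pi2\eps a(x(s))$.
In the ball $\Ball((x(s),0,0),4\rho)$ the set $\overline\Omega_0$ is contained in
$\{|y|\leq e^{4K\rho}\frac\pi2\eps a(x(s))\}$.
By Lemma \ref{height}, in the concentric ball of radius $2\rho$ the surfaces $M_t$, $t\leq\eps s_*$,
satisfy the same bound up to an error $o(\eps)$, uniformly in $s$.
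Since $e^{4K\rho}<\lambda$, they do not meet the faces.
So the faces stay outside $\overline\Omega_t$, and Lemma \ref{plug} gives the claim.

By sphere comparison $(0,0,-\frac34)\in\Omega_{\eps s_*}$ and $(0,0,\frac34)\notin\overline\Omega_{\eps s_*}$.
Together with Steps 3 and 4 this gives three points of $M_{\eps s_*}$ on $\{0\}\times(-1,1)$.
Take $\eps=C(h)/L$.
\end{proof}

\subsection{Become three-sheeted for small height}\label{three}

Here we prove Theorem \ref{main3} by iterating Lemma \ref{stack}.
The idea that a moving front can turn a stack of parallel planes into sheets transversal to them
is suggested by the Scherk-like translators of Hoffman, Mart\'in and White \cite{HMW22},
although we do not use these surfaces.
The passage to a smooth flow in one more dimension is the approximation of Evans and Spruck \cite{ES91};
compare also \cite{SS14}.

\begin{proof}[Proof of Theorem \ref{main3}]
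It suffices to treat $n=3$. Let $m$ be a large integer and $N:=m^2$.

\emph{Step 1: a chain of sets.}
For $j=0,\dots,N$ set
\[
h_j(x):=2m-\frac jm+m\min\{1,(x-j+1)_+\},\qquad Q_j:=\{\xi:|z|<h_j(x)\}.
\]
For a sequence $\Sigma=(\Sigma_i)_{i\in\mathbb Z}$ of open subsets of $\R$ define the open set
\[
A_j(\Sigma):=\{(x,y,z):\ \xi\in Q_j,\ y\in\Sigma_i\text{ for all $i$ with }x\in[i,i+1]\}.
\]
Set $S_i:=\R$ for $i\geq N$. For $0\leq i<N$ set $S_i:=\{y:\sin(y/\eps_i)>0\}$,
where $\eps_{N-1},\dots,\eps_0$ will be chosen in this order.
Let $A_j:=A_j(\Sigma^j)$, where
\[
\Sigma^j_i:=\R\ \ (i\leq j-2),\qquad\Sigma^j_{j-1}:=S_j,\qquad\Sigma^j_i:=S_i\ \ (i\geq j).
\]
Note that $A_N\supset\{|z|<m\}$ and $A_0\subset\{|z|<3m\}$.

For $j<N$ define $F_j$ and $V_j$ like $A_j$,
but with both entries $\Sigma^j_{j-1},\Sigma^j_j$ replaced by $\emptyset$ and by $\R$ respectively.
These sets depend only on the $\eps_i$ with $i>j$, and
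\begin{equation}\label{chain1}
F_j\cup(V_j\cap\{y\in S_j\})\subset A_j .
\end{equation}
We claim that, in the notation of Lemma \ref{stack},
\begin{equation}\label{chain2}
A_{j+1}\subset\mathcal N(F_j,V_j).
\end{equation}
Let $(x,y,z)\in A_{j+1}$. If $|x-j|>1$, the point lies in $F_j$, because $h_{j+1}\leq h_j$.
Otherwise set $r:=1-|x-j|$. Let $(x',z')$ be in the closed disc of radius $r$ about $(x,z)$,
and set $u:=x'-x+r\geq0$. Then
\begin{gather*}
|z'-z|\leq\min\{r,\sqrt{2u}\}\leq\min\left\{r,mu+\frac1{2m}\right\},\\
(x-j)_++r\leq1,\qquad(x-j)_++u\leq x'-j+1 .
\end{gather*}
Since $|z|<2m-\frac{j+1}m+m(x-j)_+$, it follows that $|z'|<h_j(x')$.
So a slightly larger closed disc still lies in $Q_j$. Place it in the plane with the given value of $y$.
If $x<j$, it lies in $\{x'<j+1\}$ and meets $\{x'<j-1\}$.
If $x\geq j$, then $y\in S_{j+1}$, and the disc lies in $\{x'<j+2\}$ and meets $\{x'>j+1\}$.
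In both cases it lies in $V_j$ and meets $F_j$. This proves \eqref{chain2}.

\emph{Step 2: filling a layer.}
Let $\Delta:=\{x^2+y^2\leq N^2,\ z=0\}$.
There is a compact set $K_N\subset\{|z|<m\}$ such that every phase with $K_N\subset\Omega_0$
satisfies $\Delta\subset\Omega_t$ for $0\leq t\leq N^2$.
To see this, use Lemma \ref{pancake} with $a=1$, $b=2$, $s_*=\mu=1$ and $T=3-|\xi|$, smoothed near $0$.
Then exchange $y$ and $z$ and dilate parabolically by $1/\eps$, for $\eps$ small.

Now let $j=N-1,\dots,0$. By \eqref{chain1}, \eqref{chain2} and Lemma \ref{stack}
we can choose $\eps_j>0$, a time $\tau_j\leq1/N$ and a compact set $K_j\subset A_j$,
such that every phase containing $K_j$ at some time contains $K_{j+1}$ a time $\tau_j$ later. Hence
\begin{equation}\label{layer}
K_0\subset\Omega_0\quad\Longrightarrow\quad\Delta\subset\Omega_t\ \text{ for }1\leq t\leq N^2 .
\end{equation}

\emph{Step 3: the level set function.}
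Set
\[
K^+:=\big(K_0+(0,0,3m)\big)\cup\big(K_N-(0,0,8m)\big),
\]
and let $K^-$ be its image under the rotation $(x,y,z)\mapsto(x,-y,-z)$.
The four pieces have heights in $(0,6m)$, $(-9m,-7m)$, $(-6m,0)$ and $(7m,9m)$.
So $K^+$ and $K^-$ are disjoint.

We have $S_i\cap(-S_i)=\emptyset$ for $0\leq i<N$.
Therefore, within $\{1\leq x\leq N-1\}$, the projections of $K_0$ and of its rotated copy
to the $(x,y)$-plane are disjoint compact sets.
Choose a smooth $f:\R^2\to[-6m,6m]$ that equals $6m$ on the first and $-6m$ on the second.
Then $\pm(f(x,y)-z)>0$ on $K^\pm\cap\{1\leq x\leq N-1\}$.
With a partition of unity we obtain $\phi_0\in\mathcal C_c^\infty(\R^3)$ such that
\[
\pm\phi_0>0\ \text{ on }K^\pm,\qquad\phi_0=f(x,y)-z\ \text{ on }\Ball^3((N/2,0,0),N/3).
\]
Let $\phi$ be the weak solution of the level set equation with initial value $\phi_0$.
Both $\{\phi>0\}$ and $\{\phi<0\}$ are phases.
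By \eqref{layer} and the choice of $K_N$, for $x^2+y^2\leq N^2$ and $1\leq t\leq N^2$,
\begin{equation}\label{signs}
\phi\text{ has the strict signs }+,-,+,-\text{ at }z=-8m,-3m,3m,8m .
\end{equation}

\emph{Step 4: the smooth flow.}
For $\sigma>0$ let $u^\sigma$ be the entire solution of \eqref{gmcf} on $\R^3$ with initial value $\phi_0/\sigma$.
By \cite[section 4]{ES91}, $\sigma u^\sigma\to\phi$ locally uniformly along a sequence $\sigma\to0$.
Fix $\sigma\leq m/N$ so small that $\sigma(u^\sigma-w)$ has the signs \eqref{signs} for all $|w|\leq N$. Set
\[
M_t:=\{(x,y,w,z)\in\R^4:\ w=u^\sigma(t,x,y,z)\}.
\]
This is a smooth mean curvature flow for all $t\geq0$. We regard $z$ as its vertical coordinate.
In the ball of radius $N/3$ about $(N/2,0,0,0)$, the hypersurface $M_0$ is the graph $z=f(x,y)-\sigma w$,
whose height is at most $7m$.
By \eqref{signs}, for $1\leq t\leq N^2$ each vertical line through this ball
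meets $M_t\cap\{|z|<8m\}$ at least three times.

Move the centre of the ball to the origin and dilate parabolically by $9/N$.
The two heights become $63/m$ and $72/m$, and the time interval becomes $[81/m^4,81]$.
For $m$ large this is the required flow.
\end{proof}

\appendix
\section{Appendix}

We collect the barriers used in sections \ref{lose} and \ref{three}.
A \emph{phase} is a family $(\Omega_t)_{t\geq0}$ of subsets of $\R^3$
whose track is open in $[0,\infty)\times\R^3$,
and whose indicator function is a viscosity supersolution of the level set equation
$\partial_t\phi=|D\phi|\operatorname{div}(D\phi/|D\phi|)$.
Each side of a smooth flow of entire graphs is a phase.
So is $\{\phi>0\}$ for a weak solution $\phi$ in the sense of \cite{ES91}:
its indicator function is the increasing limit of the functions $\min\{1,j\phi_+\}$,
which are weak solutions by \cite[2.8]{ES91}.
Phases are preserved by isometries, parabolic dilations and forward time shifts.

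We use only the following consequence of the definition.
Let $K_t$ be a family of compact sets with compact track and $K_0\subset\Omega_0$.
Consider a point where $K_t$ first meets the complement of $\Omega_t$.
It is not an interior point of the track.
Nor can it be a point where the boundary is smooth and \emph{strict},
meaning that its outward normal velocity is less than that of mean curvature flow.
This follows by testing with a decreasing function of time
and with the signed distance function, respectively.
In particular sphere comparison holds for phases.

In this appendix constants may depend on all data except $\eps$ and the phase.
The first barrier is a thin plate whose edge is close to a grim reaper.
For constant $a$ it resembles the ancient pancake of \cite{BLT21}.
Stacks of grim reapers also serve as barriers in \cite{CM04}.

\begin{seclem}\label{pancake}
Let $b>\pi/2$, $b'\in(0,b)$ and $s_*,\mu>0$.
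Let $a>0$ and $T$ be smooth functions near a compact set $D\subset\R^2$, with $\{T\geq0\}=D$.
Suppose $|DT|=a$ on $\{0\leq T\leq s_*\}$.
Then for all small $\eps>0$ there is a compact set $K\subset\{\xi\in D,\ |y|<\eps ba(\xi)\}$
such that every phase with $K\subset\Omega_0$ satisfies
\[
\{T(\xi)\geq s+\mu,\ |y|\leq\eps b'a(\xi)\}\subset\Omega_{\eps s}\quad\text{for }0\leq s\leq s_* .
\]
\end{seclem}
\begin{proof}
There is a smooth even function $P$ on $(-b,b)$ with $P(0)=0$ and
\[
0<P''<1+P'^2,
\]
such that $P(v)-(b-v)^{-2}$ is constant near $b$.
Indeed, we need an odd function $\arctan P'$ with derivative in $(0,1)$
that equals $\arctan(2(b-v)^{-3})$ near $b$, and it exists because $b>\pi/2$.
For $0\leq t\leq\eps s_*$ set
\[
\sigma(t,\xi):=\frac{T(\xi)-t/\eps}{\eps a(\xi)^2},\qquad
K_t:=\left\{\xi\in D,\ |y|<\eps ba,\ P\left(\frac y{\eps a}\right)\leq\sigma\right\}.
\]
These sets are compact, and for small $\eps$ the set $K_{\eps s}$ contains the set in the statement.
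With $K:=K_0$ it remains to show that $\partial K_t$ is smooth and strict.

Consider first the points with $\sigma\geq\sigma_0$, where $\sigma_0$ is large.
There the boundary is given by $|y|=Y:=\eps aQ(\sigma)$,
with $Q(\sigma)=b-(\sigma-\mathrm{const})^{-1/2}$.
Since $|\sigma|+|D\sigma|+|D^2\sigma|\leq C/\eps$, we have
\[
\partial_tY=-\frac{Q'}{\eps a},\qquad
|D^2Y|\leq C\left(\eps+Q'+\frac{|Q''|}\eps\right),\qquad
Q'\geq c\eps^{3/2},\qquad|Q''|\leq\frac{CQ'}{\sigma_0}.
\]
Thus $|D^2Y|\leq C(\sqrt\eps+\sigma_0^{-1})|\partial_tY|$.
Fix $\sigma_0$ large. For small $\eps$ we get $\partial_tY<-2|D^2Y|$, which is strictness by \eqref{gmcf}.

Now take any sequence of boundary points with $\sigma\leq\sigma_0$ and $\eps\to0$.
At these points $0\leq T\leq s_*+C\eps$, so $|DT|/a\to1$.
Translate in $\xi$ and $t$ to the given point and dilate parabolically by $1/(\eps a)$.
A subsequence of the families $K_t$ converges smoothly on compact sets to
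\[
\{e\cdot\xi\geq t+P(y)+\mathrm{const}\},\qquad|e|=1 .
\]
This set recedes in direction $e$ with speed $1$,
whereas mean curvature flow would give the speed $P''/(1+P'^2)<1$.
So the limit is strict, and hence so are all these boundary points for small $\eps$.
\end{proof}

The second barrier is a neck between two planes. It can be moved almost as fast as a grim reaper.

\begin{seclem}\label{plug}
Let $b\in(0,\pi/2)$ and $\rho>0$.
Let $a:[0,s_*]\to(0,\infty)$ and $q:[0,s_*]\to\R^2$ be smooth with $|q'|\leq1/a$. Set
\[
Z_s(\varrho):=\{|\xi-q(s)|\leq\varrho,\ |y|\leq\eps ba(s)\}.
\]
For all small $\eps>0$ the following holds:
If a phase satisfies $Z_0(\rho)\subset\Omega_0$,
and both flat faces of $Z_s(\rho)$ lie in $\Omega_{\eps s}$ for all $s\in[0,s_*]$,
then $Z_s(\rho/2)\subset\Omega_{\eps s}$ for all $s\in[0,s_*]$.
\end{seclem}
\begin{proof}
Choose $\beta\in(1,\frac\pi{2b})$ and set $P(v):=-\beta^{-1}\log\cos(\beta v)$. With $s=t/\eps$ define
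\begin{gather*}
R(t,y):=\rho+\eps a(s)\left(P\Big(\frac y{\eps a(s)}\Big)-P(b)\right),\\
K_t:=\{|\xi-q(s)|\leq R(t,y),\ |y|\leq\eps ba(s)\}.
\end{gather*}
For small $\eps$ we have $Z_s(\rho/2)\subset K_t\subset Z_s(\rho)$.
By assumption a first contact cannot occur on the faces of $K_t$.
The lateral boundary has outward radial speed at most $(\eps a)^{-1}+C$.
Under mean curvature flow this speed would be
\[
\frac{\partial_y^2R}{1+(\partial_yR)^2}-\frac1R\geq\frac\beta{\eps a}-\frac2\rho .
\]
So the lateral boundary is strict for small $\eps$.
\end{proof}

Finally we combine the two barriers.
For open sets $F\subset V\subset\R^3$ let $\mathcal N(F,V)$ be the set of points $p$ with the following property:
some closed disc with centre $p$, parallel to the $(x,z)$-plane, lies in $V$ and meets $F$.

\begin{seclem}\label{stack}
Let $K\subset\mathcal N(F,V)$ be compact and let $\tau>0$.
There exist $\eps>0$, $t\in(0,\tau]$ and a compact set
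\[
K'\subset F\cup\big(V\cap\{\sin(y/\eps)>0\}\big)
\]
such that every phase with $K'\subset\Omega_0$ satisfies $K\subset\Omega_t$.
\end{seclem}
\begin{proof}
Let $p\in K$ have coordinates $\xi_0,y_0$.
As $F$ and $V$ are open, there are $\xi_1\neq\xi_0$, $R,\rho>0$ and $\lambda\in(1,2)$
such that, with $d:=|\xi_1-\xi_0|$, we have $\lambda^3d+2\rho\leq R$ and
\[
\{|\xi-\xi_0|\leq R,\ |y-y_0|\leq\rho\}\subset V,\qquad
\{|\xi-\xi_1|\leq\rho,\ |y-y_0|\leq\rho\}\subset F .
\]
We call the components of $\{\sin(y/\eps)>0\}$ that lie in $\{|y-y_0|\leq\rho\}$ walls.
The walls and the gaps between them have thickness $\pi\eps$. Set $s_*:=\lambda^2d$.

About the middle plane of each wall apply Lemma \ref{pancake} with
\[
a=\frac1\lambda,\quad b=\frac{\lambda\pi}2,\quad b'=(2-\lambda)b,\quad
\mu=\frac\rho\lambda,\quad T=\frac{R-|\xi-\xi_0|}\lambda .
\]
Here $T$ is smoothed in $\{|\xi-\xi_0|<\rho\}$, keeping $T\geq(R-\rho)/\lambda$ there.
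About the middle plane of each gap between two walls apply Lemma \ref{plug}
with $a=\lambda^2$ and $b=\frac\pi{2\lambda}$,
and with $q$ running from $\xi_1$ to $\xi_0$ at constant speed $\lambda^{-2}$.
Let $K'_p$ be the union of the initial sets of all these barriers.
It is a compact subset of $F\cup(V\cap\{\sin(y/\eps)>0\})$.

Suppose $K'_p\subset\Omega_0$. We check the hypothesis on the faces of $Z_s(\rho)$.
They have distance $(2-\lambda)\pi\eps/2$ from the middle planes of the adjacent walls,
which is the half thickness provided by Lemma \ref{pancake}. On them
\[
T\geq\lambda^{-1}(R-d-\rho+\lambda^{-2}s)\geq s+\mu ;
\]
the second inequality is linear in $s$ and holds for $s=0$ and $s=s_*$.
So the faces lie in $\Omega_{\eps s}$.

The two lemmas together show that $\Omega_{\eps s_*}$ contains $\Ball(p,\rho/2)$ for all small $\eps$.
By sphere comparison $\Ball(p,\rho/4)\subset\Omega_t$ for $\eps s_*\leq t\leq\rho^2/32$.
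Cover $K$ by finitely many of the balls $\Ball(p,\rho/4)$.
Choose $t\leq\tau$ below all the numbers $\rho^2/32$, then choose $\eps$ small,
and let $K'$ be the union of the corresponding sets $K'_p$.
\end{proof}

\end{document}
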